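# Forward Invariance of Sets by Smooth Static Feedback: A Converse to the Topological Obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when robust forward invariance can be enforced by a smooth, time-invariant, memoryless feedback. The plants are hybrid inclusions with disturbances whose input vector fields are bracket generating and span at least three directions at every point. Topological conditions going back to Brockett are known to be necessary for such a feedback to exist. We show that, for these plants, topology is the only obstruction. If the normal of a compact domain is homotopic to a combination of the input fields, then an arbitrarily small deformation of the domain admits a smooth control barrier function, valid for flow disturbances of any size. If one combination of the input fields never vanishes, then every safety specification that the jumps respect can be met by smooth static feedback. This last statement is false with two inputs. For driftless plants, we also show that the classical degree condition is sufficient for smooth static stabilization of points and submanifolds. All results follow from one approximation theorem for nowhere vanishing vector fields.

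## 1 Introduction

### 1.1 Background and Motivation

A set is forward invariant when no solution leaves it. Since Nagumo's theorem [4], this property has been verified through conditions at the boundary of the set. Chai and Sanfelice [1] gave such conditions for hybrid inclusions with disturbances. In [2], they turned these conditions into a design method that produces a continuous static feedback from a suitable Lyapunov-like function. Control barrier functions [5] and Artstein's theorem [6] work in the same way. Each of these methods starts from a smooth function, and leaves open whether one exists.

It may not. Brockett [7], Krasnosel'skii and Zabreiko [8], and Coron [9] found topological obstructions to stabilizing a point by continuous feedback. Mansouri [10] and Kvalheim [12] treated more general sets. Kvalheim and Koditschek [11] found the corresponding obstruction to safety, and de Sa and Ames [13] recently derived it for control barrier functions. In particular, for a driftless system with fewer independent inputs than states, a compact domain with nonzero Euler characteristic is never the safe set of a strict smooth barrier function. All of these conditions are necessary ones. To our knowledge, no converse has been available for nonholonomic systems of general dimension.

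The usual response is to leave the class of static feedbacks. One may use time-periodic feedback [14], auxiliary dynamics on a torus [15], or logic variables [16], [17].

The closest geometric results are as follows. Gromov [18] stated an h-principle for *maps* transverse to a bracket-generating distribution, and Bhowmick [19] proved it. It allows self-intersections, so it does not produce the boundary of a set. For surfaces in contact three-manifolds, Giroux [20] showed how to cancel tangencies by small isotopies.

### 1.2 Contributions

We consider plants

$$
\mathcal H_{u,w}\quad\begin{cases}(x,w_c)\in C_w & \dot x\in F_w(x,w_c)+g(x)u\\ (x,w_d)\in D_w & x^+\in G_w(x,w_d)\end{cases}\tag{1}
$$

with state $x\in\mathbb R^n$, input $u\in\mathbb R^m$ and disturbance $(w_c,w_d)$. The columns of $g$ are assumed to be bracket generating and to have rank at least three. We establish the following.

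1. *A converse for a given set.* A homotopy condition on the normal of a domain suffices to deform it, arbitrarily slightly, into the safe set of a smooth barrier function (Theorem 4.2). For constant rank below $n$ and connected boundary, this is possible if and only if the Euler characteristic is zero (Corollary 4.3).

2. *Necessary and sufficient conditions for safety.* We characterize the specifications that static feedback can meet (Theorem 4.4). When one combination of the input fields never vanishes, the flows impose no restriction at all, whatever the size of the disturbance (Theorem 4.5). Rank three cannot be lowered to two in this result (Example 4.6).

3. *A converse for stabilization.* For driftless plants, the degree condition of [8], [9], [10] is necessary and sufficient for static stabilization of points and of submanifolds of codimension at least two (Corollary 5.2).

The main tool is Theorem 4.1. It states that a vector field satisfying the homotopy condition can be approximated by closed-loop fields, after a change of coordinates that barely moves points.

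Its proof uses the generation of Lie brackets by fast oscillations [21], [22]; see also [23]. Those methods need time as a clock, and a static feedback has none. We use instead a function of the state that increases along the current closed loop. Bending the level sets of this function produces the brackets that would otherwise be lost. The closed-loop field is then turned in small steps, somewhat as in the compression theorem [24].

### 1.3 Organization and Notation

Section 2 collects preliminaries, and Section 3 defines the invariance notions. Section 4 contains the main results. Section 5 treats sublevel sets and stabilization, and Section 6 gives an application.

**Notation:** Smooth means $C^\infty$. The closed unit ball is $\mathbb B$, and $\chi$ is the Euler characteristic. A *tolerance* is a positive continuous function. The derivative of a function $s$ along a field $X$ is $Xs$, and $[\xi,\eta]=\xi\eta-\eta\xi$. The time-one flow of $\xi$ is $\exp\xi$. For a diffeomorphism $\psi$, we write $\psi^*X=(D\psi)^{-1}(X\circ\psi)$ and $\psi_*=(\psi^{-1})^*$.

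## 2 Preliminaries

In (1), the disturbances take values in compact sets and $g:\mathbb R^n\to\mathbb R^{n\times m}$ is smooth. The map $F_w$ is locally bounded and the set $C_w$ is arbitrary. The set $D_w$ is closed, and $G_w$ is outer semicontinuous and locally bounded. Solutions are understood as in [1], [3]. The *driftless plant* is $\dot x=g(x)u$ on $\mathbb R^n$, without jumps.

For $R\subset\mathbb R^n$, let

$$G(R):=\bigcup\{G_w(x,w_d):\ (x,w_d)\in D_w,\ x\in R\}.$$

If $R$ is compact, so is $G(R)$. Moreover, an open set that contains $G(R)$ also contains $G(N)$ for some neighborhood $N$ of $R$.

The following assumption will be imposed on various open sets $O$.

**Assumption 2.1.** At every point of $O$:

- (A1) the columns of $g$ and their iterated Lie brackets span $\mathbb R^n$;
- (A2) the rank of $g$ is at least three.

A vector field is *horizontal* if it equals $g(x)u(x)$ for a smooth $u$. By partitions of unity, this is a local property.

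A continuous, nowhere zero field on a set $E$ is *formally horizontal* if it is homotopic, through such fields, to $g(x)u(x)$ for some continuous $u:E\to\mathbb R^m$.

A *smooth domain* is a nonempty compact set $K=\{B\le0\}$, where $B$ is smooth and $\nabla B\neq0$ on $\{B=0\}$. Its outward unit normal is denoted $\nu$.

The degree of a nowhere zero field $Y$ on a closed oriented hypersurface is the degree of $Y/|Y|$. We use three classical facts [25].

- (D1) The degree depends only on the homotopy class of $Y$ and on the homology class of the hypersurface in a set where $Y\ne0$.
- (D2) On a connected hypersurface, fields of equal degree are homotopic.
- (D3) The degree of $\nu$, summed over the components of $\partial K$, is $\chi(K)$.

**Lemma 2.2** (constant rank). *Suppose $g$ has constant rank $r$ on $\mathbb R^n$, with $0<r<n$. Then there is a nowhere zero horizontal field on $\mathbb R^n$. Every formally horizontal field on a closed connected hypersurface has degree zero.*

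**Proof.** The range of $g$ and its orthogonal complement are vector bundles over $\mathbb R^n$, hence trivial. A nowhere zero section of the first is horizontal, by means of the pseudoinverse of $g$. A nowhere zero section of the second has degree zero on every closed hypersurface, by (D1). It is linearly homotopic to every nowhere zero field $gu$. ∎

## 3 Robust Controlled Forward Invariance

A *specification* is a pair $(K_0,S)$, where $K_0$ is a nonempty compact set of initial states and $S\supset K_0$ is an open set of safe states.

Given a continuous feedback $\kappa$ and $\rho>0$, let $\mathcal H^{\kappa,\rho}_w$ be (1) with $u=\kappa(x)$ and with $\rho\mathbb B$ added to both right-hand sides. As in [1], a set is *robustly forward pre-invariant* if every solution from it stays in it, for every disturbance.

**Definition 3.1** (safeguarding feedback). The feedback $\kappa$ *safeguards* $(K_0,S)$ if, for some $\rho>0$, a compact set $K$ with $K_0\subset K\subset S$ is robustly forward pre-invariant for $\mathcal H_w^{\kappa,\rho}$.

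**Definition 3.2** (barrier domain). A smooth domain $K=\{B\le 0\}$ is a *barrier domain* if $g(x)^\top\nabla B(x)\ne0$ for all $x\in\partial K$.

In other words, $-B$ is a control barrier function of relative degree one along the whole boundary. The next result is standard. We include its proof.

**Proposition 3.3** (barrier domains and invariance).

a) *Let $K=\{B\le0\}$ be a barrier domain with $G(K)\subset\operatorname{int}K$, and let $\kappa=-\gamma g^\top\nabla B$. For large $\gamma$ and small $\rho>0$, the set $K$ is robustly forward pre-invariant for $\mathcal H_w^{\kappa,\rho}$.*

b) *If a continuous feedback safeguards $(K_0,S)$ for the driftless plant, then there is a barrier domain $K$ with $K_0\subset\operatorname{int}K$ and $K\subset S$.*

**Proof.** a) Choose $\rho$ with $G(K)+\rho\mathbb B\subset K$. On a compact neighborhood of $\partial K$, the quantity $|g^\top\nabla B|$ is bounded away from zero and $F_w$ is bounded. For large $\gamma$, the function $B$ therefore decreases there along all flows. Hence neither flows nor jumps leave $K$.

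b) Let $X=g\kappa$, and let $R$ be the compact invariant set in Definition 3.1. Let $d$ be the distance to $R$. Take $x\notin R$, a nearest point $y\in R$, and $p=(x-y)/|x-y|$. A solution of $\dot z=X(z)+\rho p$ from $y$ stays in $R$, so it stays at distance at least $|x-y|$ from $x$. This gives $\langle p,X(y)\rangle\le-\rho$.

By uniform continuity, for small $r>0$ we have $\{d\le4r\}\subset S$ and $\langle\nabla d,X\rangle\le-\rho/2$ almost everywhere on $\{0<d<4r\}$. A fine mollification $\tilde d$ satisfies $|\tilde d-d|<r$, and $\langle\nabla\tilde d,X\rangle<0$ on $\{r\le d\le3r\}$. Take $B=\tilde d-2r$. ∎

## 4 Necessary and Sufficient Conditions for Robust Controlled Forward Invariance

All results in this section rest on the following theorem, whose proof is given in Section 4.3.

**Theorem 4.1** (formally horizontal fields are almost closed loops). *Suppose Assumption 2.1 holds on an open set $O$, and let $Y$ be formally horizontal on $O$. For every tolerance $\varepsilon$ on $O$, there exist a diffeomorphism $\psi$ of $O$ and a horizontal field $X$ on $O$ such that*

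$$|\psi(x)-x|<\varepsilon(x),\qquad|\psi^*X(x)-Y(x)|<\varepsilon(x)\qquad\forall x\in O.$$

### 4.1 Conditions for a Given Set

The normal of a barrier domain is formally horizontal, because $\langle\nu,gg^\top\nu\rangle>0$. The converse holds after a small deformation.

**Theorem 4.2** (deformation into a barrier domain). *Let $K$ be a smooth domain, and suppose Assumption 2.1 holds near $\partial K$. Suppose $\nu$ is formally horizontal on $\partial K$. Then, for every $\epsilon>0$, there is a homeomorphism $\psi$ of $\mathbb R^n$ such that:*

- *$|\psi-\mathrm{id}|<\epsilon$, and $\psi$ is the identity outside the $\epsilon$-neighborhood of $\partial K$;*
- *$\psi$ is a diffeomorphism near $\partial K$;*
- *$\psi(K)$ is a barrier domain.*

**Proof.** Let $d$ be the signed distance to $\partial K$, negative inside $K$. Let $O=\{|d|<r\}$ be a tubular neighborhood with projection $\pi$, where $r<\min\{\epsilon,1\}$.

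Let $gu$ be a field on $\partial K$ homotopic to $\nu$. For small $r$, the field $g(x)u(\pi x)$ is linearly homotopic on $O$ to $g(\pi x)u(\pi x)$, and hence homotopic to $\nu\circ\pi=\nabla d$. Thus $\nabla d$ is formally horizontal on $O$.

Apply Theorem 4.1 with $Y=\nabla d$ and $\varepsilon=(r-|d|)/2$. Since $\varepsilon$ tends to zero at $\partial O$, the map $\psi$ extends by the identity to a homeomorphism of $\mathbb R^n$. Since $\varepsilon<1=|\nabla d|$, we have $(\psi^*X)d>0$. Equivalently,

$$X(d\circ\psi^{-1})>0\quad\text{on }O.$$

The function $d\circ\psi^{-1}$ defines $\psi(K)$ near its boundary, and $X$ is horizontal. So $\psi(K)$ is a barrier domain. ∎

The next statement is a converse to the obstruction in [11], [13].

**Corollary 4.3** (the Euler characteristic is the only obstruction). *Suppose $g$ satisfies (A1) and has constant rank $r$ on $\mathbb R^n$, with $3\le r<n$. Let $K$ be a smooth domain with connected boundary. Then the conclusion of Theorem 4.2 holds if and only if $\chi(K)=0$.*

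**Proof.** If $\psi(K)$ is a barrier domain, then $\chi(K)=\chi(\psi(K))=0$ by Lemma 2.2 and (D3).

Conversely, if $\chi(K)=0$, then $\nu$ has degree zero. So does the horizontal field in Lemma 2.2. By (D2), $\nu$ is formally horizontal, and Theorem 4.2 applies. ∎

### 4.2 Conditions for a Given Specification

We say that $K$ *fits* $(K_0,S)$ if $K_0\subset\operatorname{int}K$ and $K\subset S$.

**Theorem 4.4** (topological characterization of safety by static feedback). *Suppose Assumption 2.1 holds on $S\setminus K_0$. The following are equivalent:*

- 4.4.1) *Some smooth domain with formally horizontal normal fits $(K_0,S)$.*
- 4.4.2) *Some barrier domain fits $(K_0,S)$.*
- 4.4.3) *For every $C_w$ and $F_w$, a smooth feedback safeguards $(K_0,S)$ for the plant (1) without jumps.*
- 4.4.4) *A continuous feedback safeguards $(K_0,S)$ for the driftless plant.*

**Proof.** Items 4.4.1) and 4.4.2) are equivalent by Theorem 4.2 and the observation before it. Proposition 3.3 a) shows that 4.4.2) implies 4.4.3), which contains 4.4.4) as a special case. Proposition 3.3 b) shows that 4.4.4) implies 4.4.2). ∎

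A specification does not fix the topology of the invariant set. This freedom usually removes the obstruction altogether.

**Theorem 4.5** (only the jumps matter). *Consider $\mathcal H_{u,w}$ and a specification $(K_0,S)$. Suppose Assumption 2.1 holds on $S$, and some horizontal field is nowhere zero on $S$. The following are equivalent:*

- 4.5.1) *There is a compact set $R$ with $K_0\subset R\subset S$ and $G(R)\subset\operatorname{int}R$.*
- 4.5.2) *Some barrier domain $K$ with $G(K)\subset\operatorname{int}K$ fits $(K_0,S)$.*
- 4.5.3) *A smooth feedback safeguards $(K_0,S)$.*
- 4.5.4) *A continuous feedback safeguards $(K_0,S)$.*

*In particular, in the absence of jumps, every such specification is safeguarded by a smooth feedback.*

**Proof.** Item 4.5.2) implies 4.5.3) by Proposition 3.3 a), and 4.5.3) implies 4.5.4). Under 4.5.4), the invariant set $K$ satisfies $G(K)+\rho\mathbb B\subset K$, which gives 4.5.1).

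Now assume 4.5.1). Choose an open set $N$ with $R\subset N\subset S$ and $G(N)\subset\operatorname{int}R$. Any barrier domain that fits $(R,N)$ satisfies 4.5.2), so it suffices to find one.

Start with any smooth domain $K$ that fits $(R,N)$. If $n=3$, then $g$ has full rank and $K$ is a barrier domain. Let $n\ge4$, and let $X$ be the nowhere zero horizontal field.

Fix a component $\Sigma$ of $\partial K$ and $k\in\{1,2\}$. Inside a small ball in $N$ centered on $\Sigma$, attach a trivial $k$-handle to $K$ and smooth the corners. This replaces $\Sigma$ by

$$\Sigma'\cong\Sigma\,\#\,(S^k\times S^{n-1-k}),$$

which is connected because $n-1-k\ge1$. The other components do not change.

The Euler characteristic of $K$ changes by $(-1)^k$. By (D3), so does the degree of $\nu$ on this component. The degree of $X$ does not change, because $\Sigma'$ is homologous to $\Sigma$ in $N$.

After finitely many such steps, $\nu$ and $X$ have the same degree on each component. By (D2), $\nu$ is then formally horizontal. Theorem 4.2, with a small $\epsilon$, gives the required barrier domain. ∎

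The following example shows that rank two is not enough in Theorem 4.5.

**Example 4.6** (two inputs). Consider the nonholonomic integrator

$$\dot x=(u_1,\ u_2,\ x_1u_2-x_2u_1).$$

It satisfies (A1), has rank two, and has nowhere zero columns. Let $K_0\subset\mathbb R^3$ be a solid bounded by a surface $\Sigma_0$ of genus two. Let $S$ be the union of $K_0$ and a thin outer collar.

Suppose a continuous feedback safeguards $(K_0,S)$. By Proposition 3.3 b), some barrier domain $K$ fits this specification. The range of $g$ cuts out a line field on $\partial K$, so every component of $\partial K$ is a torus.

In the collar, $\partial K$ is homologous to $\Sigma_0$. Hence one of these tori projects onto $\Sigma_0$ with nonzero degree. Such a map is injective on real cohomology. This is impossible, since the first Betti numbers are four for $\Sigma_0$ and two for the torus. △

**Remark 4.7.** Some form of (A1) is also needed. Suppose the Lie algebra generated by the columns has constant rank below $n$ near a point. By the Frobenius theorem, there is locally a function $h$ with $\nabla h\ne0$ and $g^\top\nabla h=0$. On a small smooth domain near that point, $h$ attains its maximum at a boundary point where $g^\top\nu=0$. So no such domain is a barrier domain.

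If (A1) holds and the rank is only at least two, one can append a controller state $\dot z=u_{m+1}$, with $z^+=0$ at jumps. The augmented plant satisfies the hypotheses of Theorem 4.5. Thus one scalar state suffices for safety, and Example 4.6 shows that it may be needed.

### 4.3 Proof of Theorem 4.1

We first prove a local statement, Proposition 4.12.

A smooth field $Y$ on an open set $\Omega$ is *attainable on $\Omega$* if the following holds. For every tolerance $\varepsilon$ on $\Omega$, there are a diffeomorphism $\psi$ of $\Omega$ and a horizontal field $Z$ such that

$$|\psi-\mathrm{id}|<\varepsilon,\qquad|\psi^*Z-Y|<\varepsilon,$$

with $\psi=\mathrm{id}$ and $Z=Y$ outside a compact subset of $\Omega$.

Horizontal fields are attainable. Three further properties follow from the definition.

- (P1) If $Y$ is attainable and $\lambda>0$ is smooth, then $\lambda Y$ is attainable. Indeed, replace $Z$ by $(\lambda\circ\psi^{-1})Z$.
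- (P2) Suppose $Y$ is attainable on finitely many disjoint open subsets of $\Omega$, and is horizontal outside a compact subset of their union. Then $Y$ is attainable on $\Omega$.
- (P3) Suppose that, for every tolerance $\varepsilon$, there are an attainable $Y'$ and a diffeomorphism $\varphi$ with $|\varphi-\mathrm{id}|<\varepsilon$ and $|\varphi^*Y'-Y|<\varepsilon$. Suppose also that $\varphi=\mathrm{id}$ and $Y'=Y$ outside a compact set. Then $Y$ is attainable.

For (P3), fix $\varphi$ first. Then choose $(\psi,Z)$ for $Y'$ with a much finer tolerance, and use $(\psi\circ\varphi)^*Z=\varphi^*\psi^*Z$.

**Lemma 4.8** (averaging). *Let $s$ be a smooth function and $Y$ a smooth field on $\Omega$, with $Ys=1$. Let $p\in\{1,2\}$.*

*Let $\Phi_{\delta,\theta}$ be diffeomorphisms of $\Omega$ that preserve $s$, depend smoothly on $(\delta,\theta)$, and are periodic in $\theta$. Suppose they are the identity for $\delta=0$, and outside a fixed compact set $Q$. Put $\Xi_{\delta,\theta}=(\partial_\theta\Phi_{\delta,\theta})\circ\Phi_{\delta,\theta}^{-1}$.*

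*Let $Y_\delta$ be smooth fields with $Y_\delta s=1$, equal to $Y$ outside $Q$, such that*

$$Y_\delta(x)=Y(x)+\delta^{-p}\,\Xi_{\delta,\,s(x)/\delta^p}(x)+O(\delta)\tag{2}$$

*uniformly in $x$. Then $\varphi_\delta(x):=\Phi_{\delta,\,s(x)/\delta^p}(x)$ is a diffeomorphism. As $\delta\searrow0$, we have $\varphi_\delta\to\mathrm{id}$ and $\varphi_\delta^*Y_\delta\to Y$ uniformly.*

**Proof.** Since $s$ is preserved, the inverse of $\varphi_\delta$ is $x\mapsto\Phi^{-1}_{\delta,\,s(x)/\delta^p}(x)$. Fix $x$, and write $\Phi,\Xi$ for the maps with $\theta=s(x)/\delta^p$. For every vector $v$,

$$D\varphi_\delta(x)v=D\Phi(x)v+\delta^{-p}\langle\nabla s(x),v\rangle\,\Xi(\varphi_\delta(x)).\tag{3}$$

We have $\Phi=\mathrm{id}+O(\delta)$ in $C^1$, uniformly in $\theta$. Hence (2) and (3) give

$$Y_\delta(\varphi_\delta(x))-D\varphi_\delta(x)Y(x)=O(\delta).$$

The left side equals $D\varphi_\delta(x)v$ for $v=(\varphi_\delta^*Y_\delta-Y)(x)$. This $v$ satisfies $\langle\nabla s,v\rangle=0$, because $\varphi_\delta$ preserves $s$ and $Y_\delta s=Ys$. By (3), $D\Phi(x)v=O(\delta)$. Thus $v=O(\delta)$. ∎

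In the next three lemmas, $X$ is a fixed horizontal field on an open set where Assumption 2.1 holds. A *clock* is a smooth function $s$, defined on an open subset $\Omega$, with $Xs>0$.

A smooth field $v$ on $\Omega$ is *$s$-free* if:

- $vs=0$; and
- $X+av$ is attainable on $\Omega'$, for every open $\Omega'\subset\Omega$ and every $a\in C_c^\infty(\Omega')$.

By (P1), this notion does not change when $X$ is multiplied by a positive function. We may therefore assume $Xs=1$ in each proof.

**Lemma 4.9** (sums and changes of clock). *Let $s$ be a clock on $\Omega$, and let $v$ be a smooth field with $vs=0$. Suppose that, at each $y\in\Omega$, the vector $v(y)$ is a linear combination of vectors $\zeta(y)$, where each $\zeta$ is $s'$-free near $y$ for some clock $s'$ with $\nabla s'(y)=\nabla s(y)$. Then $v$ is $s$-free.*

*In particular, the $s$-free fields form a module over the smooth functions.*

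**Proof.** Fix $\Omega'$, $a\in C_c^\infty(\Omega')$ and $\epsilon>0$. Put $A=\max|a|$ and $k=n2^n$.

For $y\in\operatorname{supp}a$, write $v(y)=\sum_{j=1}^n\zeta_{y,j}(y)$ with fields as in the hypothesis, some possibly zero. Put $\tilde\zeta=\zeta-(\zeta s)X$, so that $\tilde\zeta s=0$. Each function $\zeta_{y,j}s$ vanishes at $y$. Hence there is a ball $U_y\subset\Omega'$ around $y$, inside the domains of these fields, on which

$$2kA\,|\zeta_{y,j}s|<1,\qquad A\,\Big|v-\sum_j\tilde\zeta_{y,j}\Big|<\epsilon.\tag{4}$$

Take a smooth partition of unity $\{\beta_\alpha\}_{\alpha\in\mathbb Z^n}$ on a cubical grid, such that distinct indices that agree modulo two have disjoint supports. Make the grid so fine that every support meeting $\operatorname{supp}a$ lies in some ball $U_{y(\alpha)}$.

For each of the $2^n$ parity classes and each $j$, form the sum over that class of the fields $a\beta_\alpha\tilde\zeta_{y(\alpha),j}$. This gives fields $v_1,\dots,v_k$, supported in $\operatorname{supp}a$, with

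$$v_is=0,\qquad\Big|av-\sum_iv_i\Big|\le\epsilon.$$

Choose smooth $1$-periodic functions $\mu_1,\dots,\mu_k$ with disjoint supports, mean one, and values in $[0,2k]$. Let $M_i$ be a periodic primitive of $\mu_i-1$. For $\Phi_{\delta,\theta}=\exp\big(\delta\sum_iM_i(\theta)v_i\big)$, we have

$$\Xi_{\delta,\theta}=\delta\sum_i(\mu_i(\theta)-1)v_i+O(\delta^2).$$

So Lemma 4.8 applies with $p=1$ and

$$Y=X+\sum_iv_i,\qquad Y_\delta=X+\sum_i\mu_i(s/\delta)\,v_i.$$

The field $Y_\delta-X$ is a finite sum of terms $b\tilde\zeta$, where the functions $b$ have pairwise disjoint compact supports and $|b|\le2kA$. Near the support of one such term,

$$Y_\delta=\lambda\Big(X+\frac b\lambda\,\zeta\Big),\qquad\lambda=1-b\,\zeta s,$$

and $\lambda>0$ by (4). Since $\zeta$ is free for its own clock, (P1) and (P2) show that $Y_\delta$ is attainable on $\Omega'$.

For small $\delta$, the field $\varphi_\delta^*Y_\delta$ is within $2\epsilon$ of $X+av$, and $\varphi_\delta$ is within $\epsilon$ of the identity. All changes take place in $\operatorname{supp}a$. By (P3), $X+av$ is attainable. ∎

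**Lemma 4.10** (brackets). *If $\xi$ and $\eta$ are $s$-free, so is $[\xi,\eta]$.*

**Proof.** Clearly $[\xi,\eta]s=0$. Fix $a\in C_c^\infty(\Omega')$, and take $b\in C_c^\infty(\Omega')$ equal to one near $\operatorname{supp}a$. Put $\xi'=a\xi$ and $\eta'=b\eta$, so that

$$[\xi',\eta']=a[\xi,\eta]-(\eta a)\xi.$$

Define

$$\Phi_{\delta,\theta}=\exp(2\delta\cos\theta\,\xi')\circ\exp(\delta\sin\theta\,\eta')\circ\exp\big(\tfrac12\delta^2\sin2\theta\,[\xi',\eta']\big).$$

Using $(\exp t\xi')_*\eta'=\eta'-t[\xi',\eta']+O(t^2)$ and $\cos2\theta-2\cos^2\theta=-1$, we obtain

$$\Xi_{\delta,\theta}=\delta(\cos\theta\,\eta'-2\sin\theta\,\xi')-\delta^2[\xi',\eta']+O(\delta^3).$$

So Lemma 4.8 applies with $p=2$, $Y=X+a[\xi,\eta]$ and

$$Y_\delta=X+(\eta a)\xi+\delta^{-1}\big(\cos(s/\delta^2)\,\eta'-2\sin(s/\delta^2)\,\xi'\big).$$

By Lemma 4.9, the compactly supported field $Y_\delta-X$ is $s$-free. Hence $Y_\delta$ is attainable, and (P3) completes the proof. ∎

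Lemma 4.10 gives only brackets of fields tangent to the level sets of the clock. The next lemma recovers brackets with $X$ itself. It is the only place where (A2) is used.

**Lemma 4.11** (all directions are free). *For every clock $s$, every smooth field $v$ with $vs=0$ is $s$-free.*

**Proof.** For a field $\xi$, put $\xi^s=\xi-(\xi s/Xs)X$. Let $\mathcal L$ be the set of smooth fields $\xi$ such that $\xi^s$ is $s$-free for *every* clock $s$. It contains all horizontal fields, because $X+a\xi^s$ is then horizontal. We show that $\mathcal L$ is closed under brackets.

Let $\eta\in\mathcal L$, and let $s$ be a clock, with $Xs=1$. We first claim that $[X,\eta^s]$ is $s$-free. This field annihilates $s$.

Fix a point $y$. Choose coordinates $(t,z)\in\mathbb R\times\mathbb R^{n-1}$ centered at $y$, with $t=s-s(y)$ and $X=\partial_t$. By (A2), the vectors $\xi^s(y)$, for $\xi$ horizontal, span a space of dimension at least two. So there are a horizontal $\xi$ and a linear function $\ell(z)$ with

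$$\ell(\xi^s(y))=1,\qquad\ell(\eta^s(y))=0.$$

Put $\tau(z)=\ell(z)^2/2$. The function $s'=t-\tau(z)$ is a clock with $\nabla s'(y)=\nabla s(y)$. By Lemma 4.10, the fields

$$\zeta=[\xi^s,[\xi^s,\eta^s]],\qquad\zeta'=[\xi^{s'},[\xi^{s'},\eta^{s'}]]$$

are $s$-free and $s'$-free, respectively.

The fields $\xi^{s'}$ and $\eta^{s'}$ are tangent to the graph $t=\tau(z)$. In the coordinate $z$ on that graph, they are $\xi^s(\tau(z),z)$ and $\eta^s(\tau(z),z)$. These equal

$$\xi_0+\tau\xi_1+O(|z|^4),\qquad\eta_0+\tau\eta_1+O(|z|^4),$$

where $\xi_0=\xi^s(0,\cdot)$ and $\xi_1=\partial_t\xi^s(0,\cdot)$, and similarly for $\eta$.

A double bracket involves two derivatives, and $\tau$ and $d\tau$ vanish at the origin. Therefore

$$\zeta'(y)-\zeta(y)=(\xi_0\xi_0\tau)(0)\,\eta_1(0)-(\xi_0\eta_0\tau)(0)\,\xi_1(0)=\eta_1(0)=[X,\eta^s](y).$$

Since $y$ is arbitrary, Lemma 4.9 proves the claim.

Now let $\xi,\eta$ be any two elements of $\mathcal L$. We have

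$$[\xi,\eta]^s=[\xi^s,\eta^s]+(\xi s)[X,\eta^s]-(\eta s)[X,\xi^s].$$

This field is $s$-free by the claim and Lemmas 4.9 and 4.10. Thus $\mathcal L$ contains all iterated brackets of the columns of $g$.

By (A1), the vectors $\xi^s(y)$, for $\xi\in\mathcal L$, span the orthogonal complement of $\nabla s(y)$ at every $y$. One more application of Lemma 4.9 finishes the proof. ∎

**Proposition 4.12** (one local step). *Suppose Assumption 2.1 holds on $\Omega$. Let $X$ be horizontal, and let $Y$ be smooth and equal to $X$ outside a compact subset of $\Omega$. If $Xs>0$ and $Ys>0$ for some smooth function $s$, then $Y$ is attainable on $\Omega$.*

**Proof.** Write $Y=\lambda(X+v)$ with $\lambda=Ys/Xs$. Then $v$ has compact support and $vs=0$. Apply Lemma 4.11 and (P1). ∎

**Proof of Theorem 4.1.** By smooth approximation, we may assume that $Y$ is smooth. We may also assume that there is a smooth homotopy $H:O\times[0,1]\to\mathbb R^n\setminus\{0\}$ from a horizontal field $Y_0$ to $Y$.

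*Step 1: splitting the homotopy.* We construct smooth fields $Y_k$, a locally finite sequence of open balls $\Omega_k$ with closures in $O$, and unit vectors $p_k$, such that:

i) $Y_k=Y_{k-1}$ outside a compact subset of $\Omega_k$;

ii) $\langle p_k,Y_{k-1}\rangle>0$ and $\langle p_k,Y_k\rangle>0$ on $\overline{\Omega_k}$;

iii) on each compact subset of $O$, we have $Y_k=Y$ for large $k$.

Take a smooth partition of unity $\beta_1,\beta_2,\dots$ subordinate to a locally finite family of open sets $U_i$ with compact closures in $O$. Put

$$H_i(x,\sigma)=H\big(x,\ \beta_1(x)+\dots+\beta_{i-1}(x)+\sigma\beta_i(x)\big).$$

Fix $i$. By uniform continuity, there are an integer $N$ and finitely many balls $V_l\subset U_i$ covering $\operatorname{supp}\beta_i$ with the following property. On each set $\overline{V_l}\times[(j-1)/N,\ j/N]$, the values of $H_i$ lie in one open half-space whose boundary contains the origin.

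Choose nonnegative functions $\vartheta_l\in C_c^\infty(V_l)$ whose sum is at most one, and equals one on $\operatorname{supp}\beta_i$. List the fields

$$H_i\big(x,\ (j-1+\vartheta_1(x)+\dots+\vartheta_l(x))/N\big)$$

in the lexicographic order of $(i,j,l)$, with $V_l$ as the corresponding ball. This list satisfies i)–iii).

By local finiteness, there is a tolerance $\varepsilon_1<\varepsilon$ that is smaller than both inner products in ii) on each $\overline{\Omega_k}$. We also require

$$2\varepsilon_1(x)\le\min\{1,\operatorname{dist}(x,\mathbb R^n\setminus O)\}.\tag{5}$$

*Step 2: induction.* We construct diffeomorphisms $\psi_k$ of $O$, and fields $Z_k$ that are horizontal for the pulled-back input fields $\psi_k^*g$, such that

$$|\psi_k-\mathrm{id}|\le(1-2^{-k})\varepsilon_1,\qquad|Z_k-Y_k|\le(1-2^{-k})\varepsilon_1.\tag{6}$$

Start with $\psi_0=\mathrm{id}$ and $Z_0=Y_0$.

Assumption 2.1 is invariant under diffeomorphisms, so it holds for $\psi_{k-1}^*g$. Consider the field

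$$\hat Y=Z_{k-1}+Y_k-Y_{k-1}.$$

It equals $Z_{k-1}$ outside a compact subset of $\Omega_k$. By (6) and the choice of $\varepsilon_1$, the function $s=\langle p_k,\cdot\rangle$ increases along both $Z_{k-1}$ and $\hat Y$ on $\Omega_k$.

Apply Proposition 4.12 to the input fields $\psi_{k-1}^*g$. It gives a diffeomorphism $\varphi_k$ and a field $Z$, horizontal for $\psi_{k-1}^*g$, with $\varphi_k$ as close to the identity and $\varphi_k^*Z$ as close to $\hat Y$ as we wish. Outside a compact subset of $\Omega_k$, we have $\varphi_k=\mathrm{id}$ and $Z=Z_{k-1}$.

Put $\psi_k=\psi_{k-1}\circ\varphi_k$ and $Z_k=\varphi_k^*Z$. Since $\psi_{k-1}$ is uniformly continuous on $\overline{\Omega_k}$, a fine enough approximation gives (6).

*Step 3: the limit.* Step $k$ changes nothing outside $\Omega_k$. Hence $\psi_k$ and $Z_k$ are eventually constant on each compact set. Call their limits $\psi$ and $Z_\infty$.

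The map $\psi$ is an injective local diffeomorphism. By (5) and (6), it is proper and maps each component of $O$ into itself. Its image is therefore open and closed in $O$ and meets every component. So $\psi$ is a diffeomorphism of $O$.

The field $Z_\infty$ is locally horizontal for $\psi^*g$, so $X=\psi_*Z_\infty$ is horizontal. The required estimates follow from (6) and iii). ∎

## 5 Forward Invariance of Sublevel Sets of Lyapunov-like Functions

Theorem 4.1 holds on noncompact sets, so it can deform all the sublevel sets of a function at once.

Let $\mathcal A$ be a nonempty compact subset of an open set $\mathcal O$. A *Lyapunov candidate* is a continuous function $V:\mathcal O\to[0,\infty)$ that has compact sublevel sets, vanishes exactly on $\mathcal A$, and is smooth without critical points on $\mathcal O\setminus\mathcal A$.

**Theorem 5.1** (smooth control Lyapunov functions). *Suppose Assumption 2.1 holds on $O=\mathcal O\setminus\mathcal A$. Let $V$ be a Lyapunov candidate whose gradient is formally horizontal on $O$. Then there is a Lyapunov candidate $W$ with $V/2\le W\le2V$ and $g^\top\nabla W\ne0$ on $O$.*

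*Consequently, every set $\{W\le r\}$ with $r>0$ is a barrier domain. Moreover, a smooth feedback on $\mathbb R^n$ renders $\mathcal A$ asymptotically stable for the driftless plant, with every solution from $\mathcal O$ converging to $\mathcal A$.*

**Proof.** Choose a tolerance $\varepsilon<|\nabla V|$ such that $V(x)/2\le V(y)\le2V(x)$ whenever $x,y\in O$ and $|y-x|<\varepsilon(x)$. Apply Theorem 4.1 to $\nabla V$. Put $W=V\circ\psi^{-1}$ on $O$ and $W=0$ on $\mathcal A$.

Then $V/2\le W\le2V$, so $W$ is continuous and has compact sublevel sets. Since $(\psi^*X)V>0$, we have $XW>0$. Hence $g^\top\nabla W\neq0$ on $O$.

Let $\{\beta_i\}$ be a smooth partition of unity on $O$ with compact supports. Put

$$\kappa=-\sum_ic_i\,\beta_i\,g^\top\nabla W,$$

where $c_i>0$ is so small that the $i$-th term has $C^i$ norm at most $2^{-i}$. Then $\kappa$ is smooth on $\mathbb R^n$ and vanishes on $\mathcal A$. Along the closed loop, $\dot W<0$ on $O$. Lyapunov's theorem gives the last claim. ∎

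**Corollary 5.2** (the degree condition is sufficient). *Let $\mathcal A\subset\mathbb R^n$ be a point, or a compact connected smooth submanifold without boundary of codimension at least two. Suppose Assumption 2.1 holds on a punctured neighborhood of $\mathcal A$. For the driftless plant, the following are equivalent:*

- 5.2.1) *A continuous static feedback renders $\mathcal A$ locally asymptotically stable.*
- 5.2.2) *On a punctured tubular neighborhood of $\mathcal A$, some continuous nowhere zero field $g(x)u(x)$ has degree $\chi(\mathcal A)$ on the boundary of a thin tube around $\mathcal A$.*
- 5.2.3) *A smooth static feedback renders $\mathcal A$ locally asymptotically stable.*

*If $g$ has constant rank below $n$ on $\mathbb R^n$, these conditions hold if and only if $\chi(\mathcal A)=0$.*

**Proof.** Item 5.2.3) implies 5.2.1).

The necessity of 5.2.2) is classical [8], [9], [10]. We recall the argument. Under 5.2.1), the converse Lyapunov theorem [26] gives a smooth function $V$ near $\mathcal A$, positive definite with respect to $\mathcal A$, with $\langle\nabla V,g\kappa\rangle<0$ off $\mathcal A$.

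Let $K$ be a small compact sublevel set of $V$, and let $T\subset\operatorname{int}K$ be a closed tube around $\mathcal A$. The flow of $-\nabla V$ fixes $\mathcal A$ and carries $K$ into $T$ in finite time. Hence $K$ deformation retracts onto $\mathcal A$.

On $\partial K$, the field $-g\kappa$ is linearly homotopic to $\nu$. By (D3) and (D1), it has degree $\chi(\mathcal A)$ on $\partial K$ and on $\partial T$. Take $u=-\kappa$.

Now assume 5.2.2). Let $d$ be the distance to $\mathcal A$. For small $r$, put $\mathcal O=\{d<r\}$ and $V=d^2/(r^2-d^2)$. The set $\mathcal O\setminus\mathcal A$ deformation retracts onto the boundary of a thinner tube, and this boundary is connected. On it, $\nabla V$ has degree $\chi(\mathcal A)$ by (D3). By (D2), $\nabla V$ is homotopic to $gu$. Theorem 5.1 gives 5.2.3).

The last claim follows from Lemma 2.2. ∎

**Example 5.3** (three inputs and four states). Identify $\mathbb R^4$ with the quaternions, and consider

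$$\dot x=u_1\,\mathbf ix+u_2\,\mathbf jx+u_3(\mathbf kx+Ax),$$

where $A$ is a real matrix with $\|A\|<1$ and $A+A^\top\ne0$. The rank is three away from the origin.

The first two fields generate $\mathbf kx$. The Lie algebra therefore contains $Ax$, and hence $q^{-1}A(qx)$ for every unit quaternion $q$. At each $x\ne0$, one of these vectors has a nonzero radial component. The fields $\mathbf ix,\mathbf jx,\mathbf kx$ span the remaining directions, so (A1) holds.

The field $\mathbf ix$ is homotopic to $x$ on $\mathbb R^4\setminus\{0\}$. By Theorem 5.1 with $V=|x|^2$, a smooth static feedback globally stabilizes the origin. When $A+A^\top$ is indefinite, $|x|^2$ itself is not a control Lyapunov function. △

## 6 Forward Invariance for a Fleet of Unicycles

Consider $N\ge2$ vehicles with positions $p_i\in\mathbb R^2$, headings $\theta_i\in\mathbb R$, and dynamics

$$\dot p_i=v_i(\cos\theta_i,\ \sin\theta_i)+w_i,\qquad\dot\theta_i=\omega_i,\qquad|w_i|\le\bar w.$$

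The inputs are $(v_i,\omega_i)$. The disturbance $w_i$ models slip and may point sideways, where no input acts directly. Let $S\subset\mathbb R^{3N}$ be any open set, for instance the configurations free of collisions between the vehicles and with obstacles.

**Proposition 6.1** (collision avoidance by smooth static feedback). *For every nonempty compact $K_0\subset S$, some barrier domain $K=\{B\le0\}$ fits $(K_0,S)$. For every $\bar w$ and all sufficiently large $\gamma$, the feedback $-\gamma g^\top\nabla B$ renders $K$ robustly forward invariant.*

**Proof.** The rank of $g$ is $2N\ge4$, and its columns never vanish. The bracket of the two input fields of a vehicle gives its sideways direction, so (A1) holds. Apply Theorem 4.5 and Proposition 3.3 a). Maximal solutions are complete because $K$ is compact and flows are unconstrained. ∎

By Corollary 4.3, no smooth domain homeomorphic to a ball can serve as $K$ here. A ball with one thin handle, slightly deformed, can.

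## 7 Conclusion

For plants with bracket-generating input fields of rank at least three, we showed that the existence of a smooth static feedback is a purely topological question. This holds for robust forward invariance and, in the driftless case, for stabilization. When one combination of the input fields never vanishes, safety is limited only by the jumps.

The results have three limitations.

- The barrier functions are built from fast oscillations, and we give no bounds on their derivatives or on the gain needed against a given disturbance.
- Plants whose controllability relies on brackets with the drift are not covered.
- We do not know whether Theorem 4.2 holds in general for rank two. Example 4.6 rules out only the extension of Theorem 4.5.
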